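\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2.35cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Light Vertices Determined by Families of Circles\\
\large A Conjecture of Alon, Last, Pinchasi and Sharir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a family of $n$ circles in the plane, call an intersection point \emph{light}
if it lies on at most three of them. Alon, Last, Pinchasi and Sharir conjectured
that circles of arbitrary radii determine a light point when sufficiently many
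pairs intersect. We prove this with the optimal, linear, number of pairs, where
the pairs in a pencil are counted once, as they must be. If the number $V$ of
intersection points is superlinear in $n$, at least $(1/2-o(1))V$ of them are
light. Neither the number three nor the proportion one half can be improved. The
results hold for pseudocircles, and we also solve the variant for real algebraic
curves of bounded degree.
\end{abstract}

\section{Introduction}

\begin{definition}
A family of \emph{pseudocircles} is a family of Jordan curves in the plane, any two
of which are disjoint, share exactly one point, or share exactly two points and
cross at both. A \emph{vertex} of a finite family of curves is a point on at least
two of them. Let $t_j$ be the number of vertices on exactly $j$ curves, and put
\[
V=\sum_{j\ge2}t_j .
\]
A vertex on two or three curves is \emph{light}. We write $X$ for the number of
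intersecting pairs of curves, and $X^*$ for the number of distinct nonempty sets
$A\cap B$, where $A\ne B$ belong to the family. A \emph{pencil} is a set of
circles that pass through the same two points or are mutually tangent at the same
point.
\end{definition}

Fix $\ell\ge4$ and choose finitely many points on a circle $\Gamma$. At each of
them draw $\ell-1$ circles tangent to $\Gamma$, so small that circles drawn at
different points are disjoint (Figure~\ref{fig:pencils}). If the resulting family
has $n$ members, then
\begin{equation}\label{eq:pencils}
t_2+t_3=0,\qquad X=\frac{\ell(n-1)}2,\qquad X^*=\frac{n-1}{\ell-1}.
\end{equation}
Thus even a connected family that is not a pencil can have quadratically many
intersecting pairs and no light vertex. A general theorem must either bound the
sizes of the pencils or count the pairs in a pencil only once, as $X^*$ does.

\begin{figure}[ht]
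\centering
\begin{tikzpicture}[scale=0.75]
  \draw[thick] (0,0) circle (1.5);
  \foreach \a in {90,210,330}{
    \foreach \r in {0.25,0.45,0.65}{\draw[gray] (\a:{1.5+\r}) circle (\r);}
    \fill (\a:1.5) circle (2.2pt);
  }
  \node at (0,-1.9) {$\Gamma$};
\end{tikzpicture}
\caption{The family in \eqref{eq:pencils} for $\ell=4$ and $n=10$. Each vertex lies
on four circles.}
\label{fig:pencils}
\end{figure}

For nonconcurrent lines in the real projective plane, Melchior deduced
\[
t_2\ge3+\sum_{j\ge4}(j-3)t_j
\]
from Euler's formula \cite{melchior}; this contains the dual Sylvester--Gallai
theorem. A.~Bezdek proposed two analogues for unit circles. Pinchasi proved the
first: five or more pairwise intersecting unit circles have $t_2>0$
\cite{pinchasi}. The second asks for a light vertex whenever some pair intersects.
Last and Pinchasi gave a counterexample with tangencies \cite{last-pinchasi}.
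Kiselev and Polyanskii, from whom we take the word ``light'', recently proved the
statement for unit circles without tangencies \cite[Theorem~1]{kp}.

In 2001, Alon, Last, Pinchasi and Sharir conjectured that circles of arbitrary
radii also determine a light vertex, under a suitable assumption on the number of
intersecting pairs \cite[abstract and \S1]{alps}. By combining Euler's formula
with bounds on two-sided faces, they proved this for unit circles with a
sufficiently large linear number of intersecting pairs, and for large families of
pairwise intersecting circles other than pencils. Agarwal et al.\ extended the
latter result to pairwise intersecting pseudocircles \cite{anppss}.

Two-sided faces are controlled by cutting the curves into arcs that pairwise meet
at most once. For pseudocircles, Marcus and Tardos showed that $O(n^{3/2}\log n)$
cuts suffice \cite{mt}, and Janzer, Janzer, Methuku and Tardos removed the
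logarithm \cite[Corollary~1.11]{jjmt}. A recent preprint refines this to
$O(n+\sqrt{nX})$ \cite[Theorem~1.6]{rdiv}. Sharir and Zahl obtained corresponding
bounds, with logarithmic factors, for algebraic curves
\cite[Theorems~1.1--1.2]{sz}. Together with Euler's formula, these results give a
light vertex when $V$ is much larger than the number of cuts. They do not supply
that condition, because a vertex on $j$ curves accounts for $\binom j2$ pairs and
contributes only one to $V$.

We prove the following two theorems.

\begin{theorem}\label{thm:main}
There are absolute constants $c,\beta>0$ such that every family of $n$
pseudocircles satisfies
\[
t_2+t_3\ge c\,(X^*-\beta n).
\]
Every family of $n$ circles with at most $\ell$ members in any pencil satisfies
\[
t_2+t_3\ge c\,(X-\beta\ell n).
\]
In particular, such a family has a light vertex if more than $\beta\ell n$ pairs
intersect.
\end{theorem}

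\begin{theorem}\label{thm:melchior}
There is an absolute constant $C$ such that every family of $n$ pseudocircles
satisfies
\[
t_2\ge\sum_{j\ge4}(j-3)t_j-C\bigl(n+\sqrt{nV}\bigr)
\qquad\text{and}\qquad
t_2+t_3\ge\frac V2-C\bigl(n+\sqrt{nV}\bigr).
\]
\end{theorem}

Theorem~\ref{thm:main} settles the conjecture of Alon, Last, Pinchasi and Sharir,
with the allowance for pencils forced by \eqref{eq:pencils}. Tangencies are
permitted. Both thresholds are optimal up to the value of $\beta$, and since
$V\le2X^*$, the number of light vertices has order exactly $X^*$ once
$X^*\ge2\beta n$. Section~\ref{sec:examples} also shows that a vertex on exactly
two circles need not exist, and that the coefficient $1/2$ is best possible.

By an \emph{algebraic family of degree at most $D$} we mean the zero sets in
$\mathbb R^2$ of pairwise coprime nonconstant real polynomials of degree at most
$D$. The number three and the proportion one half do not depend on the degree.

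\begin{theorem}\label{thm:algebraic}
For every $D$ there are $c,\beta,C,\kappa>0$ such that every algebraic family of
$n$ curves of degree at most $D$ satisfies
\[
t_2\ge\sum_{j\ge4}(j-3)t_j-R,\qquad t_2+t_3\ge\frac V2-R,\qquad
t_2+t_3\ge c\,(X^*-\beta n),
\]
where $R=C(n+\sqrt{nV})\log^\kappa(2+V/n)$.
\end{theorem}

The main step is Theorem~\ref{thm:rich}. For $n$ simple curves that pairwise share
at most $s$ points, it gives
\[
\sum_{j>k}jt_j=O_s\!\left(n+\frac{V}{k^{1+1/s}}\right).
\]
With $n^2$ in place of $V$, this follows from the incidence theorem of Pach and
Sharir \cite{ps}. For curves that pairwise meet at most once, the earlier results
of this type are Beck's theorem \cite{beck} and the crossing lemma of Ackerman and
Pinchasi, in which a multiple crossing is counted once \cite{ap}.

\section{Notation and basic tools}

Throughout, $s$ and $n$ are positive integers. Implied constants may depend on $s$
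and, in Section~\ref{sec:algebraic}, on $D$.

\subsection{Path systems and counting identities}

An \emph{$s$-system} is a finite loopless planar multigraph together with an
indexed family of simple paths, such that every edge belongs to exactly one path
and any two paths share at most $s$ vertices. We allow one-vertex paths and
vertices on no path. The number of vertices is again denoted by $V$, and the
\emph{multiplicity} $m(p)$ is the number of paths through $p$.

A family of $n$ pseudocircles gives a $2$-system with at most $n$ paths. Delete
from each curve a point that is not a vertex, and join consecutive vertices along
what remains. Curves without vertices are ignored. Then $m(p)$ is the number of
curves through $p$.

For a set $U$ of vertices of an $s$-system, put
\[
I(U)=\sum_{p\in U}m(p),\qquad Q(U)=\sum_{p\in U}m(p)^2,
\]
and write $I$ for the sum of all multiplicities. A \emph{run} in $U$ is a maximal
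subpath, of one of the given paths, having all its vertices in $U$. Let $N(U)$ be
the number of runs in $U$, and $E(U)$ the number of edges with both ends in $U$.
A run has one more vertex than it has edges, so
\begin{equation}\label{eq:runs}
I(U)=E(U)+N(U).
\end{equation}
Hence, if $U$ is partitioned into classes $U_i$ and $e$ edges join different
classes, then
\begin{equation}\label{eq:split}
\sum_iN(U_i)=N(U)+e .
\end{equation}
Two distinct runs share at most $s$ vertices.

\subsection{Weak reachability}

Given a linear order on the vertices of a graph, a vertex $u$ is \emph{weakly
$r$-reachable} from $p$ if $u$ is the least vertex of some path from $p$ to $u$
with at most $r$ edges. This includes $u=p$. Van den Heuvel, Ossona de Mendez,
Quiroz, Rabinovich and Siebertz proved that, for every integer $r\ge1$, every
planar graph has an order in which at most
\begin{equation}\label{eq:wcol}
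\binom{r+2}2(2r+1)\le9r^3
\end{equation}
vertices are weakly $r$-reachable from any one vertex \cite{wcol}.

\begin{lemma}\label{lem:reach}
Fix such an order and a set $S$ of vertices. If a path has at most $r$ vertices,
and at least $2^i$ of them lie in $S$, then it contains a vertex $p\in S$ and $i$
further vertices that are weakly $r$-reachable from $p$.
\end{lemma}

\begin{proof}
The case $i=0$ is immediate. For $i\ge1$, delete the least vertex $u$ of the path.
One of the two remaining subpaths has at least $\lceil(2^i-1)/2\rceil=2^{i-1}$
vertices in $S$. Induction gives $p$ and $i-1$ further vertices in that subpath.
The vertex $u$ is also weakly $r$-reachable from $p$.
\end{proof}

\subsection{Edge separators}

We use the theorem of Gazit and Miller \cite{gm}, in the form applied in
\cite{pss}. Suppose that the vertices of a planar graph have nonnegative weights,
none exceeding half of the total. Then they can be divided into two sets, each of
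at most two thirds of the total weight, that are joined by
$O\bigl((\sum_p\deg(p)^2)^{1/2}\bigr)$ edges.

\begin{lemma}\label{lem:separator}
Let $U$ be a set of vertices of an $s$-system, with weights $w(p)\ge0$ of total
$w(U)$. There is an absolute constant $\gamma\ge1$ for which the following hold.
\begin{enumerate}
\item[(a)] If $w(p)\le w(U)/2$ for all $p$, then $U$ can be divided into two sets
of weight at most $2w(U)/3$ each, joined by at most $\gamma\sqrt{Q(U)}$ edges.
\item[(b)] If $t>0$ and $w(p)\le t$ for all $p$, then $U$ can be partitioned into
classes of weight at most $2t$, with $O\bigl(\sqrt{Q(U)w(U)/t}\bigr)$ edges
joining different classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide every edge inside $U$ by a vertex of weight zero. This gives a simple
planar graph whose squared degrees have sum at most $4Q(U)+4E(U)\le8Q(U)$. The
Gazit--Miller theorem gives (a).

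For (b), apply (a) repeatedly to any class of weight greater than $2t$. For
$i\ge0$, consider the classes that are split and whose weights lie in
$(2t(3/2)^i,\,2t(3/2)^{i+1}]$. None is a descendant of another, so they are
disjoint and number at most $(2/3)^iw(U)/(2t)$. By the Cauchy--Schwarz inequality,
splitting them cuts at most
\[
\gamma\left(\frac23\right)^{i/2}\sqrt{\frac{Q(U)w(U)}{2t}}
\]
edges. Summing over $i$ proves (b).
\end{proof}

\section{Vertices of high multiplicity}

Fix an $s$-system with $V$ vertices and at most $n$ paths. Put
\[
J(k)=\sum_{m(p)>k}m(p),\qquad L_k=\{p:m(p)\le k\},\qquad
d=2+\left\lfloor\frac Vn\right\rfloor .
\]
Thus $V+n\le nd\le V+2n$. Deleting a vertex from a path increases the number of
its pieces by at most one, so
\begin{equation}\label{eq:delete}
N(L_k)\le n+J(k).
\end{equation}
We combine two estimates. The first is weak but does not involve $Q$.

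\begin{lemma}\label{lem:weak}
For every set $S$ of vertices and every integer $r\ge1$,
\[
I(S)\le2^s\left(n+\frac Ir+(9r^3)^s|S|\right).
\]
\end{lemma}

\begin{proof}
From each path having $h$ vertices in $S$, select $\lfloor h/2^s\rfloor$
vertex-disjoint subpaths with exactly $2^s$ vertices in $S$ each. If $M$ subpaths
are selected in all, then $I(S)\le2^s(n+M)$. At most $I/r$ of them have more than
$r$ vertices.

By Lemma~\ref{lem:reach}, each of the others contains a vertex $p\in S$ and $s$
further vertices weakly $r$-reachable from $p$. These $s+1$ vertices determine the
subpath, because two selected subpaths share at most $s$ vertices. By
\eqref{eq:wcol} they can be chosen in at most $(9r^3)^s|S|$ ways.
\end{proof}

The second estimate is a crossing-sensitive form of the Pach--Sharir bound. For a
proof of their theorem by planar separators, see also \cite[\S6]{rdiv}.

\begin{lemma}\label{lem:moment}
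There is a constant $C_s$ such that, for every set $U$ of vertices and every real
$k\ge1$, the set $S=\{p\in U:m(p)>k\}$ satisfies
\[
I(S)\le C_s\left(N(U)+\frac{Q(U)}{k^{1+1/s}}\right).
\]
\end{lemma}

\begin{proof}
For $k\le2^s$ this follows from $I(S)\le Q(U)$. Otherwise apply
Lemma~\ref{lem:separator}(b) with $t=k^{1/s}/2>1$, giving weight one to the
vertices of $S$ and zero to the others. Each class has at most $k^{1/s}$ vertices
in $S$. By \eqref{eq:split}, the total number of runs in the classes is
$N(U)+O\bigl(\sqrt{Q(U)|S|/k^{1/s}}\bigr)$.

If a run has $h$ vertices in $S$, then $h\le s+\binom h{s+1}$. Any $s+1$ vertices
lie in at most one run. Therefore, in a class with $\sigma$ vertices in $S$, the
terms $\binom h{s+1}$ have sum at most $\binom\sigma{s+1}\le k\sigma/2$. Summing
over the classes gives
\[
I(S)\le sN(U)+O\left(\sqrt{\frac{Q(U)|S|}{k^{1/s}}}\right)+\frac{k|S|}2 .
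\]
Since $k|S|\le I(S)$, it follows that
\[
I(S)\le2sN(U)+O\left(\sqrt{I(S)\,\frac{Q(U)}{k^{1+1/s}}}\right).
\]
The last term is at most $I(S)/2+O(Q(U)/k^{1+1/s})$, which proves the lemma.
\end{proof}

\begin{theorem}\label{thm:rich}
For every real $k\ge1$,
\begin{equation}\label{eq:rich}
J(k)=O\left(n+\frac V{k^{1+1/s}}\right).
\end{equation}
Moreover,
\begin{equation}\label{eq:low}
J(d)=O(n),\qquad N(L_d)=O(n),\qquad Q(L_d)=O(nd).
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:weak} to the set of all vertices, with $r=2^{s+1}$. It gives
$I\le I/2+O(n+V)$, and hence
\begin{equation}\label{eq:linear}
I=O(nd).
\end{equation}
Next put $K_0=d^{8s+1}$. Since $d\ge2$, we have $K_0\ge2^{s+1}(9d^3)^s$. Apply the
same lemma with $r=d$ and $S=\{p:m(p)>K_0\}$. As $|S|\le J(K_0)/K_0$, we obtain
$J(K_0)\le2^s(n+I/d)+J(K_0)/2$. Thus
\begin{equation}\label{eq:start}
J(K_0)=O(n).
\end{equation}

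We now lower the threshold. Suppose that $K\ge d$ and $J(K)=O(n)$. Then
$N(L_K)=O(n)$ by \eqref{eq:delete}, and Lemma~\ref{lem:moment} with $U=L_K$ gives
\begin{equation}\label{eq:tail}
J(k)-J(K)\le C_s\left(N(L_K)+\frac{Q(L_K)}{k^{1+1/s}}\right)\qquad(k\ge1).
\end{equation}
Choose $k_0\ge1$, depending only on $s$, with $C_s\,s\,k_0^{-1/s}\le1/2$. In the
following integral, bound the integrand by $I$ for $k\le k_0$ and by
\eqref{eq:tail} for $k>k_0$:
\[
Q(L_K)=\int_0^K\bigl(J(k)-J(K)\bigr)\,\mathrm dk
\le k_0I+C_sN(L_K)K+\frac12Q(L_K).
\]
By \eqref{eq:linear} and $K\ge d$, this bounds $Q(L_K)$. Substitution in
\eqref{eq:tail} then bounds $J(k)$, and we have
\begin{equation}\label{eq:step}
Q(L_K)=O(nK),\qquad J(k)=O\left(n+\frac{nK}{k^{1+1/s}}\right)\quad(k\ge1).
\end{equation}
In particular, $J(K')=O(n)$ for $K'=\max\{d,K^{s/(s+1)}\}$.

Starting from \eqref{eq:start}, the replacement of $K$ by $K'$ reaches $d$ after
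at most
\[
\left\lceil\frac{\log(8s+1)}{\log(1+1/s)}\right\rceil
\]
steps. This number depends only on $s$, so the accumulated constants do too.
Taking $K=d$ in \eqref{eq:step} proves \eqref{eq:rich} and \eqref{eq:low}.
\end{proof}

\section{The number of intersecting pairs}

Because of its term $O(n)$, estimate \eqref{eq:rich} does not directly give a
linear bound for $X^*$. Applied to all subfamilies, however, it allows us to assign
that term to a bounded number of vertices on each curve.

\begin{lemma}\label{lem:core}
Let $\mathcal C$ be a finite indexed family of subsets of a $V$-element set, and
let $a\ge1$. Suppose that
\begin{equation}\label{eq:hereditary}
\sum_{A\in\mathcal A}|A\cap S|\le
k|S|+a\left(|\mathcal A|+\frac V{k^{1+1/s}}\right)
\end{equation}
for every subfamily $\mathcal A$, every subset $S$ and every real $k\ge1$. Then
each $A\in\mathcal C$ has a subset $A^\circ$ of size less than $2a$ such that all
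but at most $2(1+a)^2(2s+1)V$ of the intersecting pairs $\{A,B\}$ satisfy
\[
A\cap B\subseteq A^\circ\quad\text{or}\quad A\cap B\subseteq B^\circ .
\]
\end{lemma}

\begin{proof}
Put $\theta=s/(2s+1)$. For nonempty $S$, let $\mathcal A(S)$ consist of the members
having at least $2a$ elements in $S$. Use \eqref{eq:hereditary} with this subfamily
and $k=(V/|S|)^\theta$. Then $V/k^{1+1/s}=k|S|$, and $a|\mathcal A(S)|$ is at most
half of the left side. Consequently, some element of $S$ belongs to at most
\[
2(1+a)(V/|S|)^\theta
\]
members of $\mathcal A(S)$.

Let $S_V$ be the whole ground set. For $j=V,\ldots,1$, choose such an element
$p_j\in S_j$ and put $S_{j-1}=S_j\setminus\{p_j\}$. Define
\[
A^\circ=\{p_j\in A:|A\cap S_j|<2a\}.
\]
This is an initial segment of $A$ in the order $p_1,\ldots,p_V$, and it has fewer
than $2a$ elements.

Let $p_j$ be the last element of a nonempty intersection $A\cap B$. If it lies in
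$A^\circ$ or in $B^\circ$, so does the whole intersection. Otherwise $A$ and $B$
are two members of $\mathcal A(S_j)$ containing $p_j$. The number of pairs of the
latter kind is at most
\[
\sum_{j=1}^V2(1+a)^2\left(\frac Vj\right)^{2\theta}
\le\frac{2(1+a)^2V}{1-2\theta}=2(1+a)^2(2s+1)V .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:pairs}
Every family of $n$ pseudocircles has $X^*=O(V+n)$. Every family of $n$ circles
with at most $\ell$ members in any pencil has $X=O(V+\ell n)$.
\end{corollary}

\begin{proof}
Represent each curve by its set of vertices. A nonempty subfamily $\mathcal A$,
with its own edges, is a $2$-system on the same $V$ vertices. Vertices on at most
$k$ members of $\mathcal A$ contribute at most $k|S|$ to the left side of
\eqref{eq:hereditary}, and \eqref{eq:rich} bounds the contribution of the others.
Hence Lemma~\ref{lem:core} applies with $s=2$ and an absolute constant $a$.

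There are at most $2^{2a}n$ pairs $(A,Z)$ with $\emptyset\ne Z\subseteq A^\circ$,
which proves the first assertion. In a family of circles, a circle $A$ and all the
circles $B$ with $A\cap B=Z$ form a pencil. Each $(A,Z)$ therefore accounts for
fewer than $\ell$ intersecting pairs, which proves the second.
\end{proof}

\section{The case of pseudocircles}\label{sec:pseudo}

\subsection{Reduction to classes with few runs}

The next lemma follows the two-stage construction of Frederickson's planar
divisions \cite{frederickson}; compare the crossing-sensitive cutting bound of
\cite{rdiv}.

\begin{lemma}\label{lem:partition}
In an $s$-system with at most $n$ paths, the set $L_d$ has a partition into classes
$U_i$ such that
\[
\max_iN(U_i)=O(d),\qquad\sum_iN(U_i)=O(n).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:separator}(b) to $L_d$ with $w(p)=m(p)^2$ and $t=d^2$. Every
class $W$ has $Q(W)\le2d^2$, and $O(Q(L_d)/d)$ edges join different classes. By
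\eqref{eq:low} and \eqref{eq:split}, the total number $N_0$ of runs in the classes
is $O(n)$.

Orient the paths. As long as some class $W$ has $N(W)>12\gamma d$, give each
$p\in W$ a weight equal to the number of runs in $W$ that start at $p$. The total
weight is $N(W)$, and each weight is at most $m(p)\le d$. Split $W$ by
Lemma~\ref{lem:separator}(a). This adds at most $2\gamma d$ runs. Each new class
has at least as many runs as its weight, and therefore more than $4\gamma d$.

After $z$ such splittings, at least $z$ of the current classes were created in this
second stage. Counting all runs gives
\[
4\gamma dz\le N_0+2\gamma dz .
\]
So $2\gamma dz\le N_0$, and the process stops with at most $2N_0$ runs in all and
at most $12\gamma d$ in each class.
\end{proof}

\subsection{Euler's inequality within a class}

The theorem of Janzer, Janzer, Methuku and Tardos applies to $N$ Jordan curves any
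two of which meet at most twice and cross wherever they meet. It states that
$O(N^{3/2})$ cuts turn them into pieces that pairwise meet at most once
\cite[Corollary~1.11]{jjmt}.

\begin{lemma}\label{lem:euler}
In the $2$-system of a family of pseudocircles, every set $U$ of vertices satisfies
\[
I(U)\le3|U|+O\bigl(N(U)^{3/2}\bigr).
\]
\end{lemma}

\begin{proof}
Keep only the curves that meet $U$; there are at most $N(U)$ of them. We first
remove their tangencies. Surround the vertices of the system by disjoint closed
topological discs. Since the curves form a finite plane graph, each disc can be
chosen and identified with a round disc so that every curve meeting it does so in
two radii. Replace each such pair of radii by the chord with the same endpoints.
Two chords meet exactly when their endpoints alternate, that is, when the two
curves crossed at the vertex. Any two of the new curves are therefore disjoint or
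cross twice. Apply the cutting theorem to the new curves.

The \emph{extension} of an edge $pq$ consists of its part outside the discs,
together with the chords of its curve at $p$ and $q$. Call an edge inside $U$
\emph{intact} if its curve is not cut anywhere on its extension. A cut lies on the
extensions of at most two edges of its curve. Thus all but $O(N(U)^{3/2})$ of the
edges inside $U$ are intact.

Suppose that two intact edges have the same ends $p$ and $q$. They belong to
different curves, because the paths are simple. These curves share two points and
hence cross at both. The two extensions then meet in both discs, although each is
contained in a single piece. This is impossible. The intact edges consequently form
a simple planar graph on $U$, and Euler's formula shows that there are at most
$3|U|$ of them. Now apply \eqref{eq:runs}.
\end{proof}

\subsection{Summation over the classes}

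\begin{proof}[Proof of Theorem~\ref{thm:melchior}]
Take the partition of Lemma~\ref{lem:partition}. By \eqref{eq:low} and
Lemma~\ref{lem:euler},
\begin{equation}\label{eq:sum}
\sum_{j\ge2}jt_j=J(d)+\sum_iI(U_i)
\le3V+O\Bigl(n+\sum_iN(U_i)^{3/2}\Bigr)=3V+O\bigl(n\sqrt d\bigr).
\end{equation}
Here $n\sqrt d\le\sqrt{n(V+2n)}=O(n+\sqrt{nV})$. Subtracting $3V=\sum_j3t_j$ proves
the first inequality. That inequality implies
\[
V-t_2-t_3=\sum_{j\ge4}t_j\le t_2+C\bigl(n+\sqrt{nV}\bigr),
\]
and the second follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $C\sqrt{nV}\le V/4+C^2n$, Theorem~\ref{thm:melchior} gives
\begin{equation}\label{eq:quarter}
V\le4(t_2+t_3)+O(n).
\end{equation}
By Corollary~\ref{cor:pairs}, we obtain $X^*=O(t_2+t_3+n)$ for pseudocircles and
$X=O(t_2+t_3+\ell n)$ for circles. These are the two assertions.
\end{proof}

\section{The extremal constructions}\label{sec:examples}

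We work on the Riemann sphere, where a line is a circle through $\infty$. A
M\"obius transformation that sends a point on none of the curves to $\infty$ turns
each example into a family of Euclidean circles.

\subsection{\texorpdfstring{$X=X^*=5n$ and $t_2+t_3=0$}{X=X*=5n and t2+t3=0}}

The following configuration appears in \cite[\S4]{kp}. For each vertex of a regular
icosahedron, take the circle through its five neighbours on the circumscribed
sphere. Antipodal vertices give disjoint circles. Any other two vertices have
exactly two common neighbours, and these are the intersection points of their
circles. The twelve circles have sixty intersecting pairs, no three of them form a
pencil, and every vertex lies on five of them.

Disjoint copies give arbitrarily large families with $X=X^*=5n$ and no light
vertex. Together with \eqref{eq:pencils}, this shows that both thresholds in
Theorem~\ref{thm:main} have the correct order, for every $\ell\ge2$.

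\subsection{\texorpdfstring{$V=n^2/9+3$ and $t_2=0$}{V=n2/9+3 and t2=0}}

This example discretizes a classical hexagonal web formed by three pencils; see
\cite{blaschke-bol} for such webs. Let $q\ge2$ and $\alpha=\pi/(3q)$. For
$0\le i<q$, take the lines and circles defined, modulo $\pi$, by
\[
\arg z\equiv\alpha+\frac{i\pi}q,\qquad
\arg(z-1)\equiv2\alpha+\frac{i\pi}q,\qquad
\arg\frac{z-1}z\equiv\alpha+\frac{i\pi}q .
\]
None is the real axis, and there are $n=3q$ of them. Each passes through two of the
points $0,1,\infty$, so they intersect pairwise. Each of these three points lies on
$2q$ curves.

Any other point lies on at most one curve of each pencil. Modulo $\pi/q$, any two
of the displayed conditions imply the third, so every other vertex lies on exactly
three curves. No line of the first pencil is parallel to a line of the second, and
hence there are $q^2$ such vertices. Thus $V=q^2+3$ and $t_2=0$. The number three
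cannot be lowered, even for pairwise intersecting circles.

\subsection{\texorpdfstring{$t_2+t_3=(1/2+o(1))V$}{t2+t3=(1/2+o(1))V}}

Let $q\ge5$ be odd. Take the $q$ tangents to the unit circle at the angles
$2\pi i/q$, the $q$ lines through the origin at the angles $\pi i/q$, and the
circles centred at the origin with radii
\[
\rho_h=\frac1{\cos(\pi h/q)},\qquad1\le h\le\frac{q-1}2 .
\]
The $h$th circle meets the lines through the origin in the $2q$ points with polar
coordinates $(\rho_h,\pi u/q)$. Such a point lies on two tangents if
$u\equiv h\pmod2$, and on none otherwise. The remaining vertices are $0$, $\infty$,
and the $q$ points of tangency with the unit circle, each of the latter lying on
two curves. Therefore
\[
n=\frac{5q-1}2,\qquad V=q^2+2,\qquad t_2=\frac{q(q+1)}2,\qquad t_3=0,\qquad
t_4=\frac{q(q-1)}2 .
\]
Both inequalities in Theorem~\ref{thm:melchior} are asymptotically tight for these
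families.

\section{The variant with algebraic curves}\label{sec:algebraic}

It remains to prove Theorem~\ref{thm:algebraic}. We use the following theorem of
Sharir and Zahl \cite[Theorem~1.1]{sz}. There is $\kappa=\kappa(D)>0$ such that $N$
algebraic plane curves of degree at most $D$, no two sharing a component, can be
cut into $O(N^{3/2}\log^\kappa(2N))$ open Jordan arcs that pairwise meet at most
once. Cutting removes finitely many points from each curve.

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
We may assume that each defining polynomial $f$ is square-free and, after a
rotation, has no nonconstant factor independent of $y$. By B\'ezout's theorem, at
most $D^2$ points satisfy $f=\partial_yf=0$. Removing them from that curve leaves
$O(1)$ disjoint smooth open arcs \cite[\S2.2]{sz}. Join consecutive vertices along
each arc. This gives a $D^2$-system on the $V$ vertices with $O(n)$ paths. Paths of
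the same curve are vertex-disjoint, and together they contain all but at most $D^2$
of its vertices. In particular,
\[
\sum_{j\ge2}jt_j\le I+D^2n,
\]
and the parameter $d$ of the system has order $2+V/n$.

Let $U$ be a set of vertices with $N(U)\ge1$. Apply the Sharir--Zahl theorem to the
at most $N(U)$ curves having a run in $U$. Call an edge inside $U$ intact if it is
contained, with its two ends, in one of the resulting arcs. Any other edge contains
an endpoint of one of the arcs of its own curve, and a point lies on at most two
edges of that curve. The number of edges that are not intact is thus at most four
times the number of arcs. Two intact edges cannot have the same ends, since they
would lie in two arcs meeting twice. Euler's formula and \eqref{eq:runs} give
\[
I(U)\le3|U|+O\bigl(N(U)^{3/2}\log^\kappa(2N(U))\bigr).
\]
Summing over the classes of Lemma~\ref{lem:partition}, as in \eqref{eq:sum}, we
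obtain
\[
\sum_{j\ge2}jt_j\le3V+O\bigl(n\sqrt d\,\log^\kappa d\bigr).
\]
The first two assertions follow as in Section~\ref{sec:pseudo}. For each fixed
$\varepsilon>0$ the error term is at most $\varepsilon V+O_\varepsilon(n)$, so
\eqref{eq:quarter} holds as well.

Finally, a subfamily $\mathcal A$ gives $O(|\mathcal A|)$ paths, which miss at most
$D^2|\mathcal A|$ of its incidences with the vertices. By \eqref{eq:rich}, the
vertex sets of the curves satisfy \eqref{eq:hereditary} with $s=D^2$ and $a=O(1)$.
Lemma~\ref{lem:core} yields $X^*=O(V+n)$. Together with \eqref{eq:quarter}, this
proves the third assertion.
\end{proof}

\begin{remark}[Scope of the constants]
We have not optimized the constants. The icosahedral example gives $\beta\ge5$ in
the first inequality of Theorem~\ref{thm:main}, and the least admissible value is
not determined here. Nor do we claim that the error term $\sqrt{nV}$ in
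Theorem~\ref{thm:melchior} is optimal; its exponents come from the cutting bound
used in Lemma~\ref{lem:euler}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ap}
E.~Ackerman and R.~Pinchasi, On the degenerate crossing number,
\emph{Discrete Comput. Geom.} 49 (2013), 695--702.

\bibitem{anppss}
P.~K. Agarwal, E.~Nevo, J.~Pach, R.~Pinchasi, M.~Sharir and S.~Smorodinsky,
Lenses in arrangements of pseudo-circles and their applications,
\emph{J. ACM} 51 (2004), 139--186.

\bibitem{alps}
N.~Alon, H.~Last, R.~Pinchasi and M.~Sharir, On the complexity of arrangements of
circles in the plane, \emph{Discrete Comput. Geom.} 26 (2001), 465--492.

\bibitem{beck}
J.~Beck, On the lattice property of the plane and some problems of Dirac, Motzkin
and Erd\H{o}s in combinatorial geometry, \emph{Combinatorica} 3 (1983), 281--297.

\bibitem{blaschke-bol}
W.~Blaschke and G.~Bol, \emph{Geometrie der Gewebe}, Springer, Berlin, 1938.

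\bibitem{frederickson}
G.~N. Frederickson, Fast algorithms for shortest paths in planar graphs, with
applications, \emph{SIAM J. Comput.} 16 (1987), 1004--1022.

\bibitem{gm}
H.~Gazit and G.~L. Miller, Planar separators and the Euclidean norm, in
\emph{Algorithms (SIGAL '90)}, Lecture Notes in Comput. Sci. 450, Springer, 1990,
338--347.

\bibitem{wcol}
J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich and S.~Siebertz,
On the generalised colouring numbers of graphs that exclude a fixed minor,
\emph{European J. Combin.} 66 (2017), 129--144.

\bibitem{jjmt}
B.~Janzer, O.~Janzer, A.~Methuku and G.~Tardos, Tight bounds for
intersection-reverse sequences, edge-ordered graphs and applications,
arXiv:2411.07188.

\bibitem{kp}
S.~Kiselev and A.~Polyanskii, A Sylvester--Gallai theorem for unit circles,
arXiv:2612.02754.

\bibitem{last-pinchasi}
H.~Last and R.~Pinchasi, At least $n-1$ intersection points in a connected family
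of $n$ unit circles in the plane, \emph{Discrete Comput. Geom.} 38 (2007),
321--354.

\bibitem{mt}
A.~Marcus and G.~Tardos, Intersection reverse sequences and geometric
applications, \emph{J. Combin. Theory Ser. A} 113 (2006), 675--691.

\bibitem{melchior}
E.~Melchior, \"Uber Vielseite der projektiven Ebene, \emph{Deutsche Math.} 5
(1941), 461--475.

\bibitem{pss}
J.~Pach, F.~Shahrokhi and M.~Szegedy, Applications of the crossing number,
\emph{Algorithmica} 16 (1996), 111--117.

\bibitem{ps}
J.~Pach and M.~Sharir, On the number of incidences between points and curves,
\emph{Combin. Probab. Comput.} 7 (1998), 121--127.

\bibitem{pinchasi}
R.~Pinchasi, Gallai--Sylvester theorem for pairwise intersecting unit circles,
\emph{Discrete Comput. Geom.} 28 (2002), 607--624.

\bibitem{rdiv}
\emph{Planar $r$-divisions with boundary control and applications}, preprint,
arXiv:2612.07619.

\bibitem{sz}
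M.~Sharir and J.~Zahl, Cutting algebraic curves into pseudo-segments and
applications, \emph{J. Combin. Theory Ser. A} 150 (2017), 1--35;
arXiv:1604.07877.

\end{thebibliography}

\end{document}
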